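# Timelike Killing spinors and the supersymmetry gap in seven dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the classification of timelike supersymmetric solutions of $SU(2)$ gauged supergravity in seven dimensions, and solve it completely above eight supersymmetries. With a topological mass and one timelike Killing spinor, we solve the four-form equation algebraically for the $(1,1)$ part of the rotation, for any base and any Yang-Mills field. Only the dilaton equation then remains. We also prove that, with a topological mass, more than eight Killing spinors force a configuration to be locally $AdS_7$. This needs no field equation, and holds with any number of vector multiplets. Without the mass, the solutions with more than eight Killing spinors are flat space and explicit Gödel universes and plane waves, with ten, twelve or fourteen.

## 1 Introduction

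Gauged supergravity in seven dimensions with sixteen supercharges [4, 5] is a basic tool in the holography of six-dimensional superconformal theories. Its simplest version has a gauge coupling $g$ and a topological mass $h$. For $gh>0$ its solutions lift to $d=11$ and to massive type IIA [6], so a general statement about them applies to many string backgrounds at once.

Cariglia and Mac Conamhna [1] found necessary and sufficient conditions for a timelike Killing spinor in this theory. They showed that such a configuration is a solution once the Bianchi identities and the four-form and dilaton equations are imposed. Mac Conamhna [2] treated null spinors and certain classes with several Killing spinors. Recently Levi [3] resolved the timelike class in the abelian sector. There, given the Bianchi identities, only the $(2,2)$ part of the four-form equation and at most one scalar equation survive.

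Two questions remain. One is how far the field equations reduce for non-abelian gauge fields. The other is which solutions have a large number $N$ of Killing spinors. For $N=16$ the $AdS_7$ vacua were classified in [7], but we know of no result for $9\le N\le15$ when $h\ne0$. This is the supersymmetry gap problem, which is reviewed for other theories in [8].

In this paper we answer both. For $N\geq1$ we extend Levi's reduction to the full $SU(2)$ theory. For $h\ne0$ we also remove the four-form Bianchi identity and solve the $(2,2)$ equation. The outcome resembles five-dimensional gauged supergravity, where the base fixes part of the rotation [9].

For $N>8$ we list all solutions, for all couplings. When $h\neq0$ the supercovariant connection does not take values in $\mathfrak{spin}(1,9)$, so the known heterotic arguments do not apply. Instead we use the fact that the mass term puts the fluxes into its curvature undifferentiated. This reduces the problem to one about quaternionic Hermitian forms.

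Some ingredients are borrowed. Lemma 1 is the algebraic core of the homogeneity theorem [10], and Lemma 2 is known in ten dimensions [11]. The case $h=0$ adapts the heterotic classification [12], and its Gödel solutions reflect the duality with plane waves described in [13].

Section 2 introduces the theories and section 3 states the results. Sections 4 and 5 give the solutions of the ungauged and gauged theories, and section 6 concludes. Appendices A and B contain conventions and bilinears. The three theorems are proved in appendices C, D and E.

## 2 The theory and supersymmetry variations

### 2.1 The gravity multiplet

The fields of [1] are a metric, a scalar $\phi$, a four-form $G$ and two-forms $\hat F^A$, where $e^\phi\hat F^A$ is the field strength of $A^A$. Write $\gamma(\alpha)=\frac1{p!}\alpha_{a_1\dots a_p}\Gamma^{a_1\dots a_p}$ and $\tau_A=-i\sigma^A$. The variations are

$$
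\begin{aligned}
\sqrt5\,\delta\lambda&=\big[\tfrac52\gamma(d\phi)-\tfrac12\gamma(\hat F^A)\tau_A+\gamma(G)-5m'\big]\epsilon,\\
\delta\psi_a&=\big[D_a+\tfrac1{10}\gamma(e_a\wedge\hat F^A-4i_a\hat F^A)\tau_A+\tfrac1{10}\gamma(3e_a\wedge G-2i_aG)+m\Gamma_a\big]\epsilon,
\end{aligned}
$$

with $D=\nabla+\frac g2A^A\tau_A$ and $m=-\frac25he^{-4\phi}-\frac1{10}ge^\phi$. The dilaton equation is

$$
5\nabla^2\phi-4G\lrcorner G+\hat F^A\lrcorner\hat F^A-\big(10m'^2-60m^2\big)'=0. \tag{2.1}
$$

It is convenient to use the string frame. Multiply the metric by $e^{2\phi}$ and the spinor by $e^{\phi/2}$, and define

$$
\Phi=\tfrac52\phi,\quad \mu=2he^{-2\Phi},\quad F^A=e^\phi\hat F^A,\quad \mathcal G=e^{-2\phi}G,\quad H=e^{2\phi}\star G,
$$

where $\star$ refers to the original metric. Adding $\frac1{\sqrt5}\Gamma_a\delta\lambda$ to $\delta\psi_a$ turns the Killing spinor equations into $\mathcal D_a\epsilon=\Delta\epsilon=0$, with

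$$
\begin{aligned}
\mathcal D_a&=D_a-\tfrac12\gamma(i_aH)-\tfrac12\gamma(i_aF^A)\tau_A-\mu\Gamma_a,\\
\Delta&=\gamma(d\Phi)-\gamma(H)-\tfrac12\gamma(F^A)\tau_A-4\mu+\tfrac g2 .
\end{aligned}\tag{2.2}
$$

The Bianchi identities are $DF^A=0$ and $d\mathcal G=0$. The four-form equation is

$$
\mathcal Q\equiv dH-\tfrac12F^A\wedge F^A+8h\,\mathcal G=0. \tag{2.3}
$$

We use the following result of [1]: given a timelike Killing spinor, the Bianchi identities together with (2.1) and (2.3) imply the Yang-Mills and Einstein equations.

A *configuration* is a set of smooth bosonic fields on a connected manifold, with no field equation assumed. We write $N$ for the real dimension of its space of Killing spinors.

### 2.2 Vector multiplets

With vector multiplets [5], the operators (2.2) keep their form. Now $F^A$ are the dressed graviphotons, $D$ contains the composite $SU(2)$ connection, and $g$ is replaced by a multiple of a function $C$ of the scalars. The gaugini add the conditions

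$$
\big[\gamma(F^r)+\gamma(P^{Ar})\tau_A+C^{Ar}\tau_A\big]\epsilon=0, \tag{2.4}
$$

after nonzero real rescalings. Here $F^r$ are the dressed matter field strengths, $P^{Ar}$ are the covariant derivatives of the scalars, and $C^{Ar}$ are dressed structure constants.

## 3 Necessary and sufficient conditions for supersymmetry

We collect the results here and defer the proofs to the appendices.

### 3.1 One timelike Killing spinor

A Killing spinor defines a Killing vector $V$, a triplet of scalars $s^A$ and a two-form $I$. If $V=\partial_t$ is timelike, then

$$
ds^2=-f^2\theta^2+ds_6^2,\qquad \theta=dt+\omega,\qquad f^2=s^As^A,\qquad I=fJ,
$$

where $J$ is an almost Hermitian structure on the base [1]. In a suitable gauge $A^A=a^A-s^A\theta$, where $a^A$ is a connection on the base. Call its curvature $\mathcal F^A$. With $*$ the Hodge star of the base, define

$$
\begin{aligned}
H_B&=\tfrac12e^{2\Phi}f^{-1}*d\big(e^{-2\Phi}fJ\big),\\
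\Sigma&=*\big(dH_B-\tfrac12\mathcal F^A\wedge\mathcal F^A\big)+4\mu f^{-1}s^A\mathcal F^A-8\mu^2J .
\end{aligned}\tag{3.1}
$$

Neither expression contains $\omega$. The superscripts $(0,0)$ and $(1,1)_0$ denote the part of a two-form along $J$ and its primitive $(1,1)$ part.

**Theorem 1.** *Let a configuration of the theory of section 2.1 admit a timelike Killing spinor. Then $\Sigma$ is of type $(1,1)$, $\mathcal Q$ is a form on the base, and*

$$
*\mathcal Q=\Sigma+2\mu f\big(d\omega^{(0,0)}-2\,d\omega^{(1,1)_0}\big). \tag{3.2}
$$

*If $h\ne0$, the configuration satisfies all field equations and Bianchi identities if and only if the dilaton equation holds and*

$$
d\omega^{(1,1)}=\frac1{4\mu f}\big(\Sigma^{(1,1)_0}-2\Sigma^{(0,0)}\big). \tag{3.3}
$$

The almost complex structure need not be integrable, and the gauge field need not be abelian. The 35 components of (2.3) and the 21 components of $d\mathcal G=0$ are replaced by the nine components of (3.3).

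### 3.2 More than eight Killing spinors

By Lemma 1 below, a configuration with $N>8$ always has a timelike Killing spinor. The next two theorems therefore single out a part of the class of [1].

**Theorem 2.** *Let $h\neq0$, and allow any of the gaugings and matter couplings of [5]. A configuration with $N>8$ has vanishing fluxes and covariantly constant scalars, and is locally a maximally supersymmetric $AdS_7$ vacuum. No field equation or Bianchi identity is assumed. Without vector multiplets, this can occur only for $gh>0$, with $e^{5\phi}=16h/g$.*

**Theorem 3.** *Let $h=0$ in the theory of section 2.1. If $g\ne0$, every solution has $N\le8$. If $g=0$, a solution with $N>8$ is locally flat space with zero fluxes, a Gödel universe (4.2) with $N=10$ or $12$, or a plane wave (4.3) with $N=10$, $12$ or $14$. All these cases occur.*

Vector multiplets add nothing to Theorem 3. For $N>8$, Lemma 2 and (2.4) give $F^r=P^{Ar}=C^{Ar}=0$. Then $C$ is constant, and the Maurer-Cartan equation makes the curvature of the composite connection proportional to $CF^A$. The remaining equations are those of section 2.1 with $g\propto C$.

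The local possibilities above one half are thus:

| couplings in section 2.1 | values of $N>8$ |
|---|---|
| $gh>0$ | $16$ |
| $gh\le0$, not both zero | none |
| $g=h=0$ | $10,12,14,16$ |

The threshold is sharp, since $N=8$ occurs for all couplings (sections 4.1 and 5.2).

## 4 Supersymmetric solutions of the ungauged theory

Set $g=h=0$ and $\Phi=0$. Both families below satisfy $dF^A=d\mathcal G=\mathcal Q=0$ and the dilaton equation, which is now $4H\lrcorner H+F^A\lrcorner F^A=0$. They are therefore solutions whenever they have a timelike Killing spinor.

We will check that $\mathcal D$ is flat for both. Each determines a two-form on $\mathbb R^8$, with skew eigenvalues $b_1,\dots,b_4$. Appendix E shows that, for a suitable orientation, $N=8+2\nu$, where $\nu$ counts the zeros among

$$
b_1+b_2+b_3+b_4,\quad b_1+b_2-b_3-b_4,\quad b_1-b_2+b_3-b_4,\quad b_1-b_2-b_3+b_4. \tag{4.1}
$$

### 4.1 Gödel universes

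For a constant two-form $\beta=d\omega$ on $\mathbb R^6$, take

$$
ds^2=-(dt+\omega)^2+dx^idx^i,\qquad F^3=\beta,\qquad F^1=F^2=0,\qquad H=\tfrac12(dt+\omega)\wedge\beta. \tag{4.2}
$$

The spin connection is $\omega_{ij}=\frac12\beta_{ij}e^0$, $\omega_{0i}=-\frac12\beta_{ij}dx^j$. Hence

$$
\mathcal D=d+\tfrac12(\Gamma^0-\tau_3)\beta_{ij}\Gamma^j\,dx^i .
$$

The coefficient matrices are constant. The product of any two vanishes, because $(\Gamma^0+\tau_3)(\Gamma^0-\tau_3)=0$. So $\mathcal D$ is flat.

Here $b_4=0$, and $b_1\ge b_2\ge b_3\ge0$ are the eigenvalues of $\beta$. For $\beta\ne0$ we find $N=10$ if $b_1=b_2+b_3$ with $b_3>0$, and $N=12$ if $b_1=b_2$ with $b_3=0$. Otherwise $N=8$. In every case the spinors annihilated by $\Gamma^0+\tau_3$ give timelike Killing spinors.

### 4.2 Plane waves

For a constant two-form $B$ and one-forms $c^A(u)$ on $\mathbb R^5$, take

$$
\begin{gathered}
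ds^2=2\,du\,dv+w_{ij}(u)x^ix^jdu^2+dx^idx^i,\qquad H=du\wedge B,\qquad F^A=du\wedge c^A,\\
c^A(u)=e^{-uB}c^A(0),\qquad w_{ij}=(B^2)_{ij}-c^A_ic^A_j .
\end{gathered}\tag{4.3}
$$

With $\Gamma^+=\gamma(du)$, we have $\mathcal D_v=\partial_v$ and

$$
\mathcal D_i=\partial_i+\tfrac12\Gamma^+\big(c_i^A\tau_A+B_{ij}\Gamma^j\big),\qquad
\mathcal D_u=\partial_u+\tfrac12w_{ij}x^i\Gamma^+\Gamma^j-\tfrac12\gamma(B)-\tfrac12\gamma(c^A)\tau_A .
$$

The only commutator that is not trivially zero is

$$
[\mathcal D_u,\mathcal D_i]=\tfrac12\Gamma^+\Big[(\dot c^A+Bc^A)_i\,\tau_A+\big((B^2)_{ij}-c^A_ic^A_j-w_{ij}\big)\Gamma^j\Big],
$$

and it vanishes by (4.3).

The relevant two-form is $B+\frac12c^A\wedge\hat e^A$ on $\mathbb R^5\oplus\mathbb R^3$, where $\hat e^A$ is a basis of the triplet. The choice $B=b_4\,dx^4\wedge dx^5$ and $c^A(0)=2b_A\,dx^A$ (no sum) realises arbitrary eigenvalues. The four expressions (4.1) are linearly independent, so $N=10$, $12$ and $14$ all occur.

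## 5 Supersymmetric solutions of the gauged theory

### 5.1 Kähler base

Take a Kähler base, $f=1$, $\Phi=0$ and an abelian gauge field, and put $\mathcal F=s^A\mathcal F^A$. Then

$$
\Sigma=-\tfrac12*(\mathcal F\wedge\mathcal F)+4\mu\mathcal F-8\mu^2J ,
$$

and (3.3) reduces to the relation obtained for this ansatz in section 5 of [1]. For $\mathcal F=4\mu J$ it gives $d\omega^{(1,1)}=4\mu J$, the value for $AdS_7$.

### 5.2 Domain walls

Take $F^A=H=0$ and

$$
ds^2=dr^2+e^{2b(r)}ds^2(\mathbb R^{1,5}),\qquad b'=2\mu,\qquad \Phi'=4\mu-\tfrac g2 .
$$

These are the usual flow equations for the superpotential $m$, and they imply the field equations. The spinors $e^{b/2}\epsilon_0$ with $\Gamma_r\epsilon_0=\epsilon_0$ are Killing. Unless $g=h=0$, there are solutions with $\Phi'\neq0$. They have exactly $N=8$, since $N>8$ forces a constant dilaton.

### 5.3 Quotients of $AdS_7$

Theorem 2 also restricts the number of globally defined Killing spinors. On a locally $AdS_7$ vacuum, a monodromy of $\mathcal D$ has the form $MU$, with $M$ quaternion-linear and $U\in SU(2)$.

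If $U\neq\pm1$, the fixed spaces of $MU$ and $MU^{-1}$ have equal dimension and meet only in zero. They therefore have dimension at most eight. So $N>8$ requires $U=\pm1$ for every loop, and the Killing spinors then form a quaternionic space. Hence $N$ is $12$ or $16$.

The value $12$ occurs. In the Poincaré patch the Killing spinors are

$$
e^{b/2}\epsilon_++\big(e^{-b/2}+2\mu e^{b/2}x^i\Gamma_i\big)\epsilon_-,\qquad \Gamma_r\epsilon_\pm=\pm\epsilon_\pm .
$$

Identifying $x\sim x+k$ with $k$ null imposes $\gamma(k)\epsilon_-=0$, which leaves twelve.

## 6 Conclusions

We have refined the timelike classification at both ends. With one Killing spinor and a topological mass, the base data determine $d\omega^{(1,1)}$, and one scalar equation is left. With more than eight, the list of solutions is complete. In particular, no local deformation of $AdS_7$ within these theories preserves between nine and fifteen supercharges.

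We have not classified solutions with $N\le8$, nor treated gaugings that involve the shift symmetry of the dilaton. The half-supersymmetric case is the natural next step. It contains non-homogeneous families such as that of [14], and our dimension counts do not settle it.

## A Conventions

The signature is mostly plus, and $\Gamma_{0123456}=-1$. The symplectic Majorana doublets form a real space $S=\mathbb R^{16}$. The $\tau_A$ commute with the $\Gamma_a$ and satisfy $\tau_A\tau_B=-\delta_{AB}+\epsilon_{ABC}\tau_C$. Thus $S\cong\mathbb H^4$, and the Clifford action is quaternion-linear. Dimensions are real unless stated otherwise.

Choose a positive inner product $(\,,)$ for which the spatial $\Gamma_i$ are symmetric and $\Gamma_0,\tau_A$ are antisymmetric. Then $\langle\epsilon,\chi\rangle=(\epsilon,\Gamma_0\chi)$ is symplectic, and $\Gamma_a$ and $\tau_A$ are skew-adjoint for it. Consequently

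$$
\langle\epsilon,X\epsilon\rangle=0\quad\text{for}\quad X=1,\ \Gamma_{abc},\ \Gamma_{abcd},\ \Gamma_a\tau_A,\ \Gamma_{ab}\tau_A. \tag{A.1}
$$

The base is oriented by $J^3$. The duality between $H$ and $\mathcal G$ is $\gamma(\mathcal G)=-e^{-2\Phi}\gamma(H)$. For base forms $\alpha,\alpha'$ and $e^0=f\theta$, it reads

$$
H=e^0\wedge\alpha+\alpha'\quad\Longleftrightarrow\quad \mathcal G=-e^{-2\Phi}\big(*\alpha+e^0\wedge*\alpha'\big). \tag{A.2}
$$

For a two-form on the base, $*(J\wedge\alpha)$ equals $2\alpha$, $-\alpha$ and $\alpha$ on the types $(0,0)$, $(1,1)_0$ and $(2,0)+(0,2)$ respectively.

## B Bilinears

Define $V_a=\langle\epsilon,\Gamma_a\epsilon\rangle$, $I_{ab}=\langle\epsilon,\Gamma_{ab}\epsilon\rangle$ and $s^A=\langle\epsilon,\tau_A\epsilon\rangle$. They obey $V^2=-s^As^A$ and $i_VI=0$ [1]. By (A.1), the equation $\mathcal D\epsilon=0$ gives

$$
Ds^A=i_VF^A,\qquad \nabla_aV_b=s^AF^A_{ab}+H_{abc}V^c-2\mu I_{ab}. \tag{B.1}
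$$

If also $\Delta\epsilon=0$, then

$$
V(\Phi)=0,\qquad d\big(e^{-2\Phi}I\big)=2\,i_V\mathcal G. \tag{B.2}
$$

These are the relations of [1] in our variables.

From now on $K\subset S$ is a subspace with $\dim K\ge9$. In the applications it is the space of values of the Killing spinors at a point, which has dimension $N$.

**Lemma 1.** *If $\langle\epsilon,(\gamma(v)+t^A\tau_A)\epsilon\rangle=0$ for all $\epsilon\in K$, then $v=t=0$. Equivalently, the pairs $(V,s)$ built from $K$ span $\mathbb R^{1,9}$.*

*Proof.* The matrix of this quadratic form is $-v^0+M$, where $M=\Gamma_0(v^i\Gamma_i+t^A\tau_A)$. The matrix $M$ is symmetric and traceless, with $M^2=v^iv^i+t^At^A$. Unless $v=t=0$, the form is therefore definite on an eight-dimensional subspace. That subspace meets $K$ nontrivially, which is a contradiction. ∎

With (B.2), this shows that $\Phi$ is constant whenever $N>8$.

**Lemma 2.** *Let $X=\gamma(Y)+\gamma(u^A)\tau_A+t^A\tau_A$, with $Y$ a two-form and $u^A$ one-forms. If $XK=0$, then $Y=u^A=t^A=0$.*

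*Proof.* For $\epsilon\in K$, (A.1) gives

$$
0=\langle\epsilon,\Gamma_aX\epsilon\rangle=Y_{ab}V^b+u^A_as^A,\qquad 0=\langle\epsilon,\tau_AX\epsilon\rangle=-u^A\cdot V+\epsilon^{ABC}t^Bs^C .
$$

By Lemma 1 these linear relations hold for all $(V,s)$. ∎

The operators $X$ of Lemma 2 form the Lie algebra $\mathfrak{spin}(1,9)$.

## C The timelike class

Here we prove Theorem 1. Choose the gauge $i_VA^A=-s^A$. By (B.1) and (B.2), the fields $A^A$, $s^A$, $\Phi$ and $I$ are then independent of $t$, and

$$
F^A=\mathcal F^A+\theta\wedge Ds^A-s^Ad\omega .
$$

The second equation in (B.1) determines $i_VH$, and (B.2) determines $i_V\mathcal G$. With (A.2) we obtain

$$
\begin{gathered}
H=\theta\wedge\chi+H_B,\qquad \chi=\tfrac12f^2d\omega-s^A\mathcal F^A+2\mu fJ,\\
\mathcal G=\tfrac12\theta\wedge d\big(e^{-2\Phi}fJ\big)-e^{-2\Phi}f^{-1}*\chi .
\end{gathered}
$$

In particular $H$ and $\mathcal G$ are independent of $t$. Since $i_V\mathcal G$ is exact, $i_Vd\mathcal G=0$. Applying $d$ to $\frac12dV=s^AF^A+i_VH-2\mu I$ gives

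$$
0=i_VF^A\wedge F^A-i_VdH-8h\,i_V\mathcal G=-i_V\mathcal Q .
$$

So $\mathcal Q$ equals its $\theta$-independent part:

$$
\begin{aligned}
\mathcal Q&=d\omega\wedge\chi+dH_B-\tfrac12(\mathcal F^A-s^Ad\omega)\wedge(\mathcal F^A-s^Ad\omega)-4\mu f^{-1}*\chi\\
&=*\Sigma+2\mu f\,(J\wedge d\omega-*d\omega).
\end{aligned}
$$

The terms $d\omega\wedge d\omega$ and $\mathcal F^A\wedge d\omega$ have cancelled. Taking the Hodge dual gives (3.2).

It remains to show that $\mathcal Q$ is of type $(2,2)$. We quote the integrability conditions from the last appendix of [1], in the Einstein frame:

$$
\begin{aligned}
&\big[\tfrac12P+\gamma(Q)-\tfrac12\gamma(R^A)\tau_A+\mathcal B\big]\epsilon=0,\\
&\big[-\tfrac12E_{ab}\Gamma^b+\tfrac1{10}\gamma(3e_a\wedge Q-2i_aQ)+\tfrac1{10}\gamma(e_a\wedge R^A-4i_aR^A)\tau_A+\mathcal B_a\big]\epsilon=0 .
\end{aligned}
$$

Here $P$, $R^A$ and the symmetric tensor $E_{ab}$ are the dilaton, Yang-Mills and Einstein equations. The three-form $Q$ is a nonzero multiple of $\star\mathcal Q$. The terms $\mathcal B$ and $\mathcal B_a$ are contractions of $d\mathcal G$ with gamma matrices.

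Add $\frac15\Gamma_a$ times the first equation to the second. The result has the form

$$
\big[\mathcal E_{ab}\Gamma^b+\kappa\,\gamma(i_a\mathcal Q)-\tfrac12R^A_a\tau_A+\mathcal B'_a\big]\epsilon=0,
$$

with $\mathcal E$ symmetric and $\kappa\neq0$. Applying $\langle\epsilon,\Gamma_b\,\cdot\,\rangle$ gives

$$
\mathcal E_{ac}I_b{}^c+\tfrac\kappa2\mathcal Q_{abcd}I^{cd}+\langle\epsilon,\Gamma_b\mathcal B'_a\epsilon\rangle=0 .
$$

Now take $a,b$ to be base indices of type $(1,0)$, and antisymmetrise.

- The first term is symmetric on such indices, so it drops out.
- The last term is built from $d\mathcal G$, $V$ and $I$, so it is $U(3)$-equivariant in $d\mathcal G$. But $d\mathcal G$ is a five-form on the base, with charges $\pm1$ under the centre of $U(3)$. It cannot contribute to a $(2,0)$-form, which has charge two.

Hence $(J\lrcorner\mathcal Q)^{(2,0)}=0$. Every $(3,1)$-form is $J$ wedged with a $(2,0)$-form, so $\mathcal Q^{(3,1)}=0$. By (3.2), $\Sigma$ is of type $(1,1)$.

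For $h\neq0$, the equation $\mathcal Q=0$ is now equivalent to (3.3). It implies the Bianchi identity, because $d\mathcal Q=8h\,d\mathcal G$. The result of [1] quoted in section 2.1 completes the proof. ∎

## D Integrability with a topological mass

Here we prove Theorem 2. The dilaton is constant, so $\mu$ is a nonzero constant. By Lemma 2 and (2.4), $F^r=P^{Ar}=C^{Ar}=0$. In what follows $D$ may contain any $SU(2)$ connection, and we never use its relation to $F^A$.

### D.1 The curvature

Write $\mathcal D_a=\hat\nabla_a-\mu\Gamma_a$. The connection $\hat\nabla$, and hence its curvature $\hat R$, takes values in $\mathfrak{spin}(1,9)$. From (2.2),

$$
[\hat\nabla_a,\Gamma_b]=H_{abc}\Gamma^c-F^A_{ac}\Gamma^c{}_b\,\tau_A .
$$

For a two-form $w$, the curvature $\mathcal R(w)=\frac12w^{ab}[\mathcal D_a,\mathcal D_b]$ is therefore

$$
\mathcal R(w)=\hat R(w)+2\mu^2\gamma(w)-2\mu\,\gamma(w\lrcorner H)-\tfrac\mu2\,[\gamma(F^A),\gamma(w)]\,\tau_A. \tag{D.1}
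$$

It annihilates $K$.

Let $\mathfrak g$ be the 28-dimensional span of the $\Gamma_a$ and $\Gamma_{ab}$. Then

$$
\mathcal R(w)=Y(w)+Z^A(w)\tau_A+t^A(w)\tau_A ,
$$

with $Y,Z^A\in\mathfrak g$ and $t^A$ real. The unknown curvature $\hat R$ does not contribute to two of these components:

- the vector part of $Y(w)$, which is $-2\mu\,w\lrcorner H$;
- the two-form part of $Z^A(w)$, which is a nonzero multiple of the commutator $[F^A,w]$ in $\mathfrak{so}(1,6)$.

The map $Z\mapsto q_Z(\epsilon)=\langle\epsilon,Z\epsilon\rangle$ is injective on $\mathfrak g$, and $q_Z$ is $SU(2)$-invariant. By a dimension count, it identifies $\mathfrak g$ with the Hermitian forms on $\mathbb H^4$. Let $\mathfrak a\subset\mathfrak g$ be the space of forms that vanish on $K$.

For $\epsilon\in K$, (A.1) gives

$$
0=\langle\epsilon,\tau_A\mathcal R(w)\epsilon\rangle=-q_{Z^A(w)}(\epsilon)+\epsilon^{ABC}t^B(w)s^C .
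$$

Hence

$$
Z^A(w)\in\mathfrak a\quad\text{for all } w\in W_A=\{w:\ t^B(w)=0\ \text{for}\ B\neq A\}. \tag{D.2}
$$

The subspace $W_A$ has codimension at most two.

We need two elementary facts.

**(i)** *If $F\in\mathfrak{so}(1,6)$ is nonzero, then $w\mapsto[F,w]$ has rank at least ten.* If the semisimple part of $F$ is nonzero, the centraliser lies in a proper Levi subalgebra of $\mathfrak{so}(7,\mathbb C)$. The largest of these is $\mathfrak{gl}(1)\oplus\mathfrak{so}(5)$, of dimension eleven. Otherwise $F$ is a null rotation, with centraliser $\mathfrak{so}(4)\ltimes\mathbb R^5$, again of dimension eleven.

**(ii)** *If $U$ is a quaternionic subspace and $K\cap U$ has codimension at most three in $U$, then every $q\in\mathfrak a$ vanishes on $U$.* Otherwise $q$ would be definite on a quaternionic line in $U$, and that line meets $K$ nontrivially.

We now show that $F^A=0$ at an arbitrary point. Since $\dim K\geq9$, the quaternionic span of $K$ is either $S$ or a quaternionic hyperplane.

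### D.2 The spinors span $S$

**Lemma 3.** *If $K$ spans $S$ over $\mathbb H$, then $\dim\mathfrak a\le7$.*

*Proof.* Let $q\in\mathfrak a$ be nonzero. It cannot be definite on a quaternionic plane, since $K$ meets every such plane. It cannot be semidefinite, since $K$ would then lie in its radical. So $q=|x_1|^2-|x_2|^2$ in suitable coordinates, and its radical $R_q$ is a copy of $\mathbb H^2$.

The image of $K$ in $S/R_q=\mathbb R^{4,4}$ is isotropic, so $\dim(K\cap R_q)\ge5$. By (ii), *every* element of $\mathfrak a$ vanishes on $R_q$. Two radicals $R_q$ and $R_{q'}$ therefore cannot be complementary, for that would give $q'=0$. So the radicals are pairwise intersecting lines in $\mathbb{HP}^3$. Such a family is coplanar or concurrent.

Suppose first that it is coplanar. Choose $\epsilon\in K$ outside the corresponding hyperplane. The map $Z\mapsto\langle\epsilon,Z\,\cdot\,\rangle$ is injective on $\mathfrak a$, because $\epsilon$ lies in no radical. It takes values in the annihilator of $K$, which has dimension at most seven.

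Suppose instead that the family is concurrent and not coplanar. All the forms descend to the quotient $\mathbb H^3$ by the common point. Choose $q_1,q_2,q_3\in\mathfrak a$ whose radicals give a basis of this quotient. In that basis each $q\in\mathfrak a$ has zero diagonal, so it is specified by the quaternions

$$
(x,y,z)=(q_{12},q_{23},q_{31}).
$$

Such a matrix is degenerate exactly when $\mathrm{Re}(xyz)=0$. This cubic therefore vanishes on $\mathfrak a$.

The chosen elements are $(0,a,0)$, $(0,0,b)$ and $(c,0,0)$, with $a,b,c\neq0$. Polarising the cubic along them gives

$$
\mathrm{Re}(xaz)=0,\qquad \mathrm{Re}(cyb)=0
$$

on $\mathfrak a$. The first is a nondegenerate quadratic condition on $(x,z)\in\mathbb R^8$, so these pairs span at most four dimensions. The second leaves three dimensions for $y$. ∎

If some $F^A$ were nonzero, (i) and (D.2) would give $\dim\mathfrak a\ge10-2=8$. Hence $F^A=0$ in this case.

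### D.3 The spinors span a hyperplane

Let the span be $\Pi=(\mathbb H\zeta)^\perp$, where $\zeta$ is a nonzero spinor. By (ii), each $Z\in\mathfrak a$ vanishes on $\Pi$ as a form, so $Z\Pi\subset\mathbb H\zeta$.

Let $\mathfrak h\subset\mathfrak{so}(1,6)$ be the isotropy algebra of $\zeta$. An element $X\in\mathfrak h$ annihilates $\mathbb H\zeta$ and maps $S$ into $\Pi$. Thus $(XZ)^2=0$, and $\mathrm{tr}(XZ)=0$. So the two-form part of $Z$ is orthogonal to $\mathfrak h$.

By (D.2) and invariance of the trace form, $[\mathfrak h,F^A]$ is orthogonal to $W_A$. The centraliser $\mathfrak c$ of $F^A$ in $\mathfrak h$ therefore has codimension at most two. There are two isotropy types [1, 2].

*Timelike $\zeta$.* Here $\mathfrak h=\mathfrak{su}(3)$, whose proper subalgebras have dimension at most four. So $\mathfrak c=\mathfrak h$, and $F^A$ is a multiple of the unique invariant two-form.

*Null $\zeta$.* Here $\mathfrak h=\mathfrak{su}(2)\ltimes(\mathbb R^4\oplus\mathbb R)$. The ideal consists of the null rotations $k\wedge e_\alpha$, $\alpha=1,\dots,4$, and $k\wedge n$. The $\mathfrak{su}(2)$ acts on $\mathbb R^4$ as a doublet.

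The image of $\mathfrak c$ in $\mathfrak{su}(2)$ is either $\mathfrak u(1)$ or $\mathfrak{su}(2)$. In the first case $\mathfrak c$ contains the whole ideal. In the second it contains an invariant subspace of the ideal of codimension at most two. In both cases it contains $\mathbb R^4$, so

$$
F^Ak\wedge e_\alpha+k\wedge F^Ae_\alpha=0 .
$$

Wedging with $k$ gives $F^Ak=\lambda k$. Then $F^Ae_\alpha=-\lambda e_\alpha$ modulo $k$, and antisymmetry gives $\lambda=0$. The rotation induced by $F^A$ on $k^\perp/k$ annihilates four independent vectors, and so vanishes. Thus $F^A=k\wedge y^A$ with $y^A\in k^\perp/k$. A nonzero element of $\mathfrak{su}(2)$ annihilates no nonzero vector of $\mathbb R^4$, so $y^A$ is parallel to $n$.

For both types the three $F^A$ are multiples of one two-form. Suppose they do not all vanish, and rotate the triplet so that only $F^3$ is nonzero. Let $W$ be the common kernel of the $t^A$, which has codimension at most three.

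For $w\in W$, the elements $Z^1(w),Z^2(w)\in\mathfrak a$ have no two-form part, so they vanish by Lemma 1. Thus $\mathcal R(w)=Y+Z^3\tau_3$ commutes with $\tau_3$. It therefore annihilates $K'=K+\tau_3K\subset\Pi$, which has dimension at least ten.

The subspace $U=K'\cap\tau_1K'$ is quaternionic, and $\dim U\ge10+10-12=8$. It is annihilated both by $\mathcal R(w)$ and by

$$
\tau_1^{-1}\mathcal R(w)\tau_1=Y-Z^3\tau_3 .
$$

Hence $Z^3(w)U=0$ for all $w\in W$. The Hermitian forms whose radical contains a fixed $\mathbb H^2$ form a space of dimension six. But by (i), $Z^3(W)$ has dimension at least $10-3=7$. This contradiction shows that $F^A=0$.

### D.4 The remaining fields

Since $F^A$ vanishes everywhere, $\mathcal R(w)=Y(w)+t^A(w)\tau_A$. If $t(w)\ne0$, the kernels of $Y\pm t^A\tau_A$ meet only in zero. They are exchanged by a unit quaternion, so each has dimension at most eight. Hence $t=0$.

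Now $Y(w)$ is quaternion-linear, so it annihilates the quaternionic span of $K$. The Hermitian forms whose radical contains a given $\mathbb H^3$ are multiples of a single form. So $w\mapsto Y(w)$ has rank at most one, and the same holds for $w\mapsto w\lrcorner H$. For a nonzero three-form the latter rank is at least three. Thus $H=0$.

Finally $\mathcal R(w)$ is a two-form, and it vanishes by Lemma 2. By (D.1), the metric has constant curvature $-4\mu^2$. The equation $\Delta\epsilon=0$ reduces to $g=8\mu$, so all sixteen local parallel spinors are Killing. ∎

## E Integrability without a topological mass

Here we prove Theorem 3, following the method of [12]. Let $h=0$ and $N>8$. Then $\Phi$ is constant. The curvature of $\mathcal D$ lies in $\mathfrak{spin}(1,9)$, so it vanishes by Lemma 2.

### E.1 The Lie algebra

This subsection uses only that $\Phi$ is constant, $\mathcal D$ is flat, $DF^A=0$ and $\mathcal Q=0$. It therefore also applies to the configurations of section 4.

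Equation (B.1) with $\mu=0$ is the parallel transport induced by $\mathcal D$ on pairs $\xi=(V,s)$. By flatness, its local solutions form a ten-dimensional space $\mathfrak l$. The constant $V^2+s^As^A$ defines a Lorentzian inner product on it.

Each $\xi$ generates a symmetry of the fields. The vector $V$ is Killing. The equation $Ds^A=i_VF^A$ makes $A^A$ invariant up to a gauge transformation. Applying $d$ to $\frac12dV=s^AF^A+i_VH$ and using $\mathcal Q=0$ gives $\mathcal L_VH=0$.

This symmetry acts on $\mathfrak l$ by

$$
[\xi,\xi']=\big([V,V'],\ D_Vs'+g\,s\times s'\big).
$$

Substituting (B.1), we find

$$
[\xi,\xi']\cdot\xi''=-2\,\mathbf H(\xi,\xi',\xi''),\qquad \mathbf H=H+\tfrac12F^A\wedge\hat e^A-\tfrac g2\,\hat e^{123}.
$$

Symmetries act as derivations of this bracket, so the Jacobi identity holds. Thus $\mathfrak l$ is a Lorentzian metric Lie algebra, and $\mathbf H$ is parallel.

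Represent the Clifford algebra of $\mathbb R^{1,9}$ on $S\oplus S$, with off-diagonal blocks $\gamma(v)\pm t^A\tau_A$. Then (2.2) says that $\Delta=-\gamma(\mathbf H)$. Since $\mathbf H$ is parallel, so is $\ker\Delta$, and locally $N=\dim\ker\Delta$.

### E.2 The solutions

We use Medina's classification [15]. A Lorentzian metric Lie algebra is an orthogonal direct sum of an abelian algebra, compact simple algebras, and at most one further factor. That factor is $\mathfrak{sl}(2,\mathbb R)$ or an oscillator algebra. An oscillator algebra is solvable, and its structure three-form is $k\wedge\beta$, with $k$ null and $\beta$ a two-form on $k^\perp/k$.

Suppose there is a simple summand. Write $\mathbf H=\mathbf H_1+\mathbf H_2$, with $\mathbf H_1$ supported on that summand. In the Clifford algebra the two terms anticommute. By the Jacobi identity their squares are scalars, and $\mathbf H_1^2\neq0$.

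Then $T=\mathbf H_1^{-1}\mathbf H_2$ has scalar square. It is a six-form, so it is traceless on $S$. Hence $\ker\Delta=\ker(1+T)$ has dimension at most eight, contrary to $N>8$.

So $\mathfrak l$ is solvable and $\mathbf H=k\wedge\beta$. The elements with $V=0$ at a given point form a subalgebra with bracket $g\,s\times s'$. Solvability therefore forces $g=0$.

Now $\mathbf H$ has no component with two triplet indices, and there are two cases.

- If $k$ has no triplet component, then $H=k\wedge B$ and $F^A=k\wedge c^A$ at the chosen point, as in (4.3).
- Otherwise we may take $k=e^0+\hat e^3$. Then $\beta$ can have no leg along $\hat e^1$ or $\hat e^2$, so it lies on the spatial $\mathbb R^6$. After rescaling $\beta$, the fields at the point are those of (4.2).

The algebra $\mathfrak l$ acts locally transitively and preserves the metric, $F^A$ and $H$. Its bracket and its isotropy subalgebra are fixed by the values of $F^A$ and $H$ at one point. These values thus determine the solution locally. Section 4 realises all of them, so the solution is locally (4.2) or (4.3).

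It remains to count the Killing spinors. The operator $\Delta=-\gamma(k)\gamma(\beta)$ annihilates the eight-dimensional kernel of $\gamma(k)$. On the quotient, its kernel is that of $\gamma(\beta)$ acting on a chiral spinor of $Spin(8)$. The eigenvalues there are $\pm i$ times the expressions (4.1). Hence $N=8+2\nu$. ∎
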